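\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Completed residue fields of Berkovich spaces]{Completed residue fields of Berkovich spaces in residue characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

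\begin{abstract}
Let $K$ be a complete non-archimedean field of residue characteristic zero and $L$ its spherical completion. We attach to $L/K$ a pro-unipotent group. Its homogeneous spaces classify the immediate extensions of $K$ which become polydiscs over $L$; these are the analogues in higher dimension of Berkovich's points of type 4. We then show that the completed residue field of any point of any $K$-analytic space is built from its graded residue field by finitely many steps of this kind, uniquely up to automorphism. This gives a recursive classification of these fields in every dimension. Over the completed field of Puiseux series, every homogeneous space of every unipotent group occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field which is complete for a non-archimedean absolute value, possibly trivial, and whose residue field has characteristic zero. For algebraically closed $K$, Berkovich \cite[1.4.4]{Ber} divides the points $x$ of the analytic affine line into four types, and his list describes all the completed residue fields $\mathscr H(x)$. For the first three types, $\mathscr H(x)$ is governed by its residue field and value group. A point of type 4 comes from a nested sequence of discs with empty intersection, and it enlarges neither. We consider the corresponding problem in arbitrary dimension, that of classifying the fields $\mathscr H(x)$ up to isomorphism.

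An \emph{extension} of $K$ will mean a complete valued field containing $K$, and an \emph{embedding} an isometric $K$-algebra morphism. An extension is of \emph{finite type} if it has a dense subfield of finite transcendence degree over $K$. The fields $\mathscr H(x)$ are of finite type, and so is the completion of a function field at any real valuation. Two embeddings $\sigma,\tau$ are \emph{close} if the operator norm of $\sigma-\tau$ is less than $1$.

The first invariant of an extension $F$ is Temkin's graded residue field \cite{Tem04},
\[
\gr F=\bigoplus_{r>0}\{a\in F : |a|\le r\}/\{a\in F : |a|<r\},
\]
which carries the same information as the sort $\mathrm{RV}$ used by Hrushovski and Kazhdan \cite{HK}. Put $k=\gr K$. The difficulty lies in the \emph{immediate} extensions, those with $\gr F=k$.

By the work of Kaplansky \cite{Kap}, an immediate extension of finite type is obtained by successively adjoining finitely many points of type 4. Their number $\td(F/K)$ is the topological transcendence degree, studied by Temkin in \cite{Tem21}. Extensions of degree one have been examined in detail, in all characteristics, by Matignon and Reversat \cite{MR}, Temkin \cite{Tem10} and Kuhlmann \cite{Kuh}. In higher degree, Kaplansky's presentation depends on many choices and does not say when two fields are isomorphic. We know of no earlier classification in degree two or more.

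Fix a spherically complete immediate extension $L$ of $K$. It is unique up to isomorphism \cite{Kap}. We will see that $A=\gr(L\otimes_KL)$ is a Hopf algebra over $k$, and that $G=\Spec A$ is a pro-unipotent group acting on
\[
X_F=\Spec\gr(F\otimes_KL)
\]
for every extension $F$. All objects over $k$ are graded. If $|K^\times|=\mathbb R_{>0}$, the grading is redundant: $G$ is then an ordinary group over the residue field, and its homogeneous spaces are the quotients $G/H$ by closed subgroups of finite codimension. Definition \ref{def-homogeneous} covers the general case.

We say that an immediate extension $F$ of finite type is of \emph{polydisc type} if $F\hot_KL$ is isomorphic to the Banach algebra $L\{r_1^{-1}T_1,\dots,r_n^{-1}T_n\}$ of a closed polydisc. For $F=\mathscr H(x)$, this says that the fiber over $x$ of the base change to $L$ is a closed polydisc. Every point of type 4 has this property.

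\begin{Theorem}\label{thm-main}
Let $K$ be complete of residue characteristic zero.
\begin{enumerate}
\item If $F/K$ is immediate of finite type, then $X_F$ is a homogeneous space under $G$. One has $\dim X_F\le\td(F/K)$, with equality if and only if $F$ is of polydisc type.
\item The assignment $F\mapsto X_F$ is a bijection from isomorphism classes of extensions of polydisc type to isomorphism classes of homogeneous spaces under $G$.
\item Let $F$ be of polydisc type and $E$ any extension of $K$. Every equivariant morphism $X_E\to X_F$ is induced by an embedding $F\to E$. Two embeddings induce the same morphism if and only if they are close.
\end{enumerate}
\end{Theorem}

Already in degree two there are immediate extensions which are not of polydisc type, see Proposition \ref{prop-invisible}. However, any immediate extension $F/K$ of finite type has a \emph{core}, by which we mean a subextension $F'$ of polydisc type with $X_{F'}=X_F$. Iterating this construction reaches every field.

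\begin{Theorem}\label{thm-tower}
Let $F/K$ be any extension of finite type. There is a tower
\[
K\subset F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=F
\]
in which $F_0$ is of Abhyankar type (Definition \ref{def-abh}), $\gr F_0=\gr F$, and $F_{i+1}$ is a core of $F/F_i$. Any two such towers are conjugate under a $K$-automorphism of $F$. The extension $F_0/K$ is determined by $\gr F$, and $F_{i+1}/F_i$ is determined by a homogeneous space under the group attached to $F_i$.
\end{Theorem}

Corollary \ref{cor-classification} says exactly which data occur and when they define isomorphic fields. The next result shows that non-commutative groups cannot be avoided. For instance, the Heisenberg group yields a point of the plane whose fiber is a bidisc, but is not a coordinate bidisc for any choice of coordinates over $K$.

\begin{Theorem}\label{thm-puiseux}
Let $K$ be the completed field of Puiseux series over a field $\kappa$ of characteristic zero, and let $U$ be a unipotent algebraic group over $\kappa$. To each closed subgroup $H\subset U$ one can attach an extension $F_H$ of polydisc type, of degree $\dim U/H$, such that $F_H\simeq F_{H'}$ if and only if $H$ and $H'$ are conjugate under $U(\kappa)$. The automorphisms of $F_H/K$, modulo those close to the identity, form the group $(N_U(H)/H)(\kappa)$.
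\end{Theorem}

These results have two limits. Outside the polydisc case the classification is recursive: it involves the groups attached to the fields $F_i$, which we do not compute in terms of $G$. We also prove nothing in positive residue characteristic, where immediate algebraic extensions exist.

Several ingredients come from elsewhere. Base change to a spherically complete field in order to reveal new residues is familiar from Haskell, Hrushovski and Macpherson \cite{HHM}, and the tensor product norm on the fibers is studied by Poineau \cite{Poi}. The Hopf algebra $A$ is the reduction of the usual descent groupoid of $L/K$. The core and its lifting property are modelled on Sullivan's minimal models \cite{Sul}, and the ordered products used for Theorem \ref{thm-puiseux} are a discrete form of Chen's iterated integrals \cite{Chen}.

Section \ref{sec-normed} collects what we need on normed spaces and constructs $G$. Section \ref{sec-fields} deals with valued fields and their perturbations. Theorem \ref{thm-main} is proved in Section \ref{sec-homogeneous}, and Theorems \ref{thm-tower} and \ref{thm-puiseux} in Section \ref{sec-classification}.

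\section{Preliminaries on normed spaces}\label{sec-normed}

We recall the behavior of norms under base change in Section \ref{sec-base-change}, then define $G$ and prove a descent lemma in Section \ref{sec-group}. If $K$ is spherically complete, for example trivially valued, then $L=K$ and $G$ is trivial.

\subsection{Graded reduction and base change}\label{sec-base-change}

All norms are ultrametric, and unmarked tensor products of normed spaces are over $K$. For a normed space $V$, define $\gr V$ as for fields. It is unchanged by completion, and it is functorial for linear maps of norm at most $1$. Modules, algebras and morphisms over $k$ are always graded. Nonzero homogeneous elements of $k$ are invertible, so all $k$-modules are free.

We use the following standard facts, see \cite[Chapters 3--5]{vR}.
\begin{itemize}
\item[(a)] Let $V$ be finite-dimensional and $C>1$. Then $V$ has a basis $(e_i)$ with $\max\|a_ie_i\|\le C\|\sum a_ie_i\|$ for all scalars $a_i$, and every subspace is the image of a projector of norm at most $C$. Over a spherically complete field one may take $C=1$.
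\item[(b)] The tensor product, normed by $\|x\|=\inf\{\max\|v_i\|\|w_i\| : x=\sum v_i\otimes w_i\}$, is associative and satisfies $\|v\otimes w\|=\|v\|\|w\|$. It preserves isometric embeddings, finite orthogonal sums and quotients by closed subspaces. For finite-dimensional $V$, the map $\Hom(V,W)\otimes W'\to\Hom(V,W\otimes W')$ is an isometric isomorphism.
\end{itemize}
By (a) with $C=1$, the distance to a finite-dimensional subspace of a normed $L$-space is attained. Moreover, for all normed $L$-spaces $M$ and $N$,
\begin{equation}\label{eq-kunneth}
\gr M\otimes_k\gr N\simeq\gr(M\otimes_LN).
\end{equation}

Put $V_L=V\otimes L$ and $\omega(V)=\gr V_L$. We view $V$ as a subspace of $V_L$. The module $\omega(V)$ is the union of the $\omega(V')$ for $V'\subset V$ of finite dimension. If $W\subset V$ is closed, then (b) gives
\begin{equation}\label{eq-dist}
\dist(v,W_L)=\dist(v,W)\qquad(v\in V)
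\end{equation}
and an exact sequence
\begin{equation}\label{eq-exact}
0\to\omega(W)\to\omega(V)\to\omega(V/W).
\end{equation}

\subsection{The group $G$}\label{sec-group}

Let $A=\omega(L)$. Since $\gr L=\gr K$, the two factors of $L\otimes L$ give the same $k$-algebra structure on $A$. This is the reason for which the descent groupoid reduces to a group.

For $x=\sum v_i\otimes a_i\in V_L$, define two elements of $V\otimes L\otimes L=V_L\otimes_L(L\otimes L)$ by
\[
x_{12}=\sum v_i\otimes a_i\otimes1,\qquad x_{13}=\sum v_i\otimes1\otimes a_i.
\]
By \eqref{eq-kunneth}, the map $x\mapsto x_{13}$ induces a map
\[
\delta:\omega(V)\to\omega(V)\otimes_kA,
\]
while $x\mapsto x_{12}$ induces $\xi\mapsto\xi\otimes1$. For $V=L$, the map $\delta$ makes $A$ a commutative Hopf algebra. Its counit comes from multiplication and its antipode from the exchange of factors. Indeed, the axioms are the reductions of identities between maps of norm at most $1$ on tensor powers of $L$. In the same way, $\omega(V)$ is an $A$-comodule, functorially in $V$.

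We put $G=\Spec A$, and call $\xi$ invariant if $\delta(\xi)=\xi\otimes1$. For an extension $F$, the coaction on $\omega(F)$ is multiplicative, so that $\omega(F)$ is a $G$-algebra.

\begin{Lemma}\label{lem-descent}
Let $V$ and $W$ be normed $K$-spaces.
\begin{enumerate}
\item The invariants of $\omega(V)$ form the submodule $\gr V$.
\item Every nonzero subcomodule of $\omega(V)$ has a nonzero invariant.
\item Suppose that $V$ is finite-dimensional. Every comodule morphism $\omega(V)\to\omega(W)$ is of the form $\omega(\ell)$ for a $K$-linear map $\ell$ with $\|\ell\|\le1$. One has $\omega(\ell)=0$ if and only if $\|\ell\|<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) It is enough to show that for $x\in V_L$,
\begin{equation}\label{eq-descent}
\dist(x,V)\le\|x_{12}-x_{13}\|.
\end{equation}
Choose a finite-dimensional subspace $N\subset L$ containing $1$, with $x\in V\otimes N$. By (a), there is a linear form $\pi:N\to K$ with $\pi(1)=1$ and norm arbitrarily near $1$. Applied to the last factor of $x_{12}-x_{13}$, it gives $x-(1\otimes\pi)(x)$. This proves \eqref{eq-descent}.

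(2) A nonzero subcomodule $M$ meets $\omega(V')$ nontrivially for some finite-dimensional $V'$. Take a complete flag $(V_i)$ of $V'$ and the least $i$ with $M\cap\omega(V_i)\ne0$. By \eqref{eq-exact}, this intersection embeds in $\omega(V_i/V_{i-1})$, on which $G$ acts trivially.

(3) Using an orthogonal basis of $V_L$, lift the morphism to an $L$-linear map $a:V_L\to W_L$ of norm at most $1$. View $a$ as an element of $\Hom(V,W)_L$. Equivariance says that $\|(a_{12}-a_{13})(x_{13})\|<\|x\|$ for each vector $x$ of the basis. Hence there is $c<1$ such that the left side is at most $c\|x\|$ for all $x\in V_L$. Taking $x\in V$ and using (b), we get $\|a_{12}-a_{13}\|<1$. By \eqref{eq-descent}, some $\ell\in\Hom(V,W)$ satisfies $\|a-\ell\|<1$. The last assertion is checked on the same orthogonal basis.
\end{proof}

Every finite-dimensional comodule embeds in a finite sum of shifted copies of $A$. So (2) shows that $G$ is pro-unipotent.

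\begin{Definition}\label{def-homogeneous}
A \emph{homogeneous space} of dimension $n$ under $G$ is the spectrum of a $G$-algebra $B$ whose invariants are reduced to $k$, and which is a polynomial algebra $k[\eta_1,\dots,\eta_n]$ on homogeneous generators with
\[
\delta(\eta_i)-\eta_i\otimes1\in k[\eta_1,\dots,\eta_{i-1}]\otimes_kA .
\]
\end{Definition}

\begin{Remark}\label{rem-homogeneous}
For a unipotent group $U$ over an ordinary field of characteristic zero, this describes exactly the quotients $U/H$. Indeed, given $B$, the orbit of a rational point is closed \cite{Ros}. Its ideal is zero, for otherwise it would contain a nonzero invariant. Conversely, $H$ lies in a chain $H=H_n\subset\dots\subset H_0=U$ with $H_i$ normal in $H_{i-1}$ and $H_{i-1}/H_i\simeq\mathbb G_a$. Each $U/H_i\to U/H_{i-1}$ is an equivariant $\mathbb G_a$-torsor. By induction its base is affine, so it is trivial, and a trivialization provides $\eta_i$.
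\end{Remark}

\section{Preliminaries on valued fields}\label{sec-fields}

Section \ref{sec-kaplansky} recalls Kaplansky's description of simple immediate extensions. From it we derive a perturbation result in Section \ref{sec-perturbation}. Section \ref{sec-abhyankar} treats the extensions which are determined by their graded residue field.

\subsection{Simple immediate extensions}\label{sec-kaplansky}

By Ostrowski's lemma, a complete field of residue characteristic zero has no proper immediate algebraic extension, see \cite{EP}.

Let $F$ be an extension of $K$, and let $y\notin F$ be an element of an immediate extension of $F$. The number $r=\dist(y,F)$ is positive because $F$ is complete, and it is not attained because the extension is immediate. Write $F\langle y\rangle$ for the completion of $F(y)$. For $b\in F$ and $f=\sum f_i(T-b)^i\in F[T]$, define the Gauss norm
\[
|f|_b=\max_i|f_i|\,|y-b|^i.
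\]

\begin{Proposition}\label{prop-kaplansky}
The element $y$ is transcendental over $F$, and $F[y]$ is dense in $F\langle y\rangle$. Moreover:
\begin{enumerate}
\item Let $\sigma:F\to E$ be an embedding and $y'\in E$. Suppose that $|y'-\sigma b_j|\le|y-b_j|$ for a sequence $b_j\in F$ with $|y-b_j|\to r$. Then $\sigma$ extends to an embedding of $F\langle y\rangle$ sending $y$ to $y'$.
\item If $\deg f\le d$ and $b\in F$, then $|f(y)|\le|f|_b\le(|y-b|/r)^d\,|f(y)|$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $|y-b_j|$ is strictly decreasing. Then $(b_j)$ is a pseudo-Cauchy sequence with pseudo-limit $y$ and no pseudo-limit in $F$, and $y'$ is a pseudo-limit of $(\sigma b_j)$. By Ostrowski's lemma and \cite[Theorem 3]{Kap}, the sequence is of transcendental type. Transcendence of $y$ and (1) now follow from \cite[Theorem 2]{Kap}.

If $|y-b'|\le|y-b|$, then $|f|_{b'}\le|f|_b\le(|y-b|/|y-b'|)^d|f|_{b'}$. So the norms $|\cdot|_{b_j}$ converge to an absolute value on $F(T)$, for which $|T-b_j|\le|y-b_j|$. By (1), this absolute value is $f\mapsto|f(y)|$. This gives (2).

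Finally, a nonzero element of $F[y]$ has the form $a(1-\epsilon)$ with $a\in F$ and $|\epsilon|<1$. Its inverse therefore lies in the closure of $F[y]$.
\end{proof}

\subsection{Perturbation of embeddings}\label{sec-perturbation}

We keep the same notation. The next estimate applies both to derivations and to differences $\sigma-\tau$ of embeddings.

\begin{Lemma}\label{lem-estimate}
Let $\sigma,\tau:F\langle y\rangle\to E$ be embeddings. Let $D:F[y]\to E$ be a $K$-linear map, bounded on $F$, such that $D(aa')=D(a)\sigma(a')+\tau(a)D(a')$. Then for every $b\in F$,
\[
\|D\|\le r^{-1}\max\bigl(\|D_{|F}\|\,|y-b|,\ |D(y-b)|\bigr).
\]
\end{Lemma}

\begin{proof}
Let $C$ be the right side. The set of $a$ with $|Da|\le C|a|$ is stable under products and contains $F$. If $b'\in F$ and $|y-b'|\le|y-b|$, then
\[
|D(y-b')|\le\max(|D(y-b)|,|D(b-b')|)\le Cr,
\]
so this set also contains $y-b'$. Hence $|D(f(y))|\le C|f|_{b'}$ for all $f$. Let $|y-b'|$ tend to $r$ and apply Proposition \ref{prop-kaplansky}(2).
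\end{proof}

Let now $F/K$ be immediate of finite type. By Ostrowski's lemma, $F$ is topologically generated by a transcendence basis of a dense subfield. So it has a \emph{presentation}
\[
K=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_n=F,\qquad E_i=E_{i-1}\langle y_i\rangle .
\]
By Lemma \ref{lem-estimate}, a bounded $K$-derivation $E_{i-1}\to F$ has a unique bounded extension to $E_i$ with any prescribed value at $y_i$. Thus $n$ is the dimension of the space of bounded $K$-derivations of $F$. It does not depend on the presentation, and we denote it by $\td(F/K)$. It is additive in towers.

\begin{Proposition}\label{prop-rigidity}
Let $K\subset E\subset F$ be extensions, with $F/E$ immediate of finite type. An embedding $\tau:E\to F$ which is close to the inclusion extends to an automorphism of $F$.
\end{Proposition}

\begin{proof}
Let $c<1$ be the norm of $\tau-1$ on $E$. Take $y\in F\setminus E$, put $r=\dist(y,E)$, and choose $b\in E$ with $c|y-b|<r$. Set $y'=\tau(b)+y-b$. If $b'\in E$ and $|y-b'|\le|y-b|$, then
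\[
y'-\tau(b')=(y-b')+(\tau-1)(b-b')
\]
has absolute value $|y-b'|$. So $\tau$ extends to $E\langle y\rangle$ with $\tau(y)=y'$. Since $(\tau-1)(y-b)=0$, Lemma \ref{lem-estimate} gives $\|\tau-1\|\le c|y-b|/r<1$ on $E\langle y\rangle$.

Following a presentation of $F/E$, we obtain an embedding $F\to F$ close to the identity. A geometric series inverts it.
\end{proof}

\subsection{Extensions of Abhyankar type}\label{sec-abhyankar}

\begin{Definition}\label{def-abh}
An extension is of \emph{Abhyankar type} if it is the completion of an algebraic extension of $\widehat{K(x_1,\dots,x_d)}$, where the classes of the $x_i$ in the graded residue field are algebraically independent over $k$.
\end{Definition}

The following is essentially the classical theory of tame extensions. We include the proof because we need closeness in operator norm.

\begin{Proposition}\label{prop-abh}
\begin{enumerate}
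\item Every graded field extension of $k$ of finite transcendence degree is the graded residue field of an extension of Abhyankar type.
\item Every extension $F$ of finite type contains an extension $F_0$ of Abhyankar type with $\gr F_0=\gr F$.
\item Let $F_0$ be of Abhyankar type and $E$ any extension. Every $k$-morphism $\gr F_0\to\gr E$ is induced by an embedding, and any two such embeddings are close.
\end{enumerate}
\end{Proposition}

\begin{proof}
The condition on the $x_i$ says that their monomials are orthogonal over $K$. So $K(x)$ carries a Gauss norm, and any lifts of the images of the classes of the $x_i$ define an embedding of $\widehat{K(x)}$. If $\sigma$ and $\tau$ come from two choices of lifts, then $|\sigma x_i/\tau x_i-1|\le c$ for some $c<1$. This bound passes to monomials, to polynomials by orthogonality, and to fractions. Thus $\|\sigma-\tau\|\le c$.

Next let $M$ be an extension of $K$, and let $\zeta$ be a homogeneous element of degree $\rho$ which is algebraic over $\gr M$. Its minimal polynomial is homogeneous and separable, say of degree $n$. Lift it to a monic polynomial $P=\sum P_iT^i$ with $|P_i|\le\rho^{n-i}$. Then $M[T]/(P)$ is a field $M(z)$, with orthogonal basis $1,\dots,z^{n-1}$ and graded residue field $(\gr M)[\zeta]$. By Newton's method, each root of the minimal polynomial in the graded residue field of an extension of $M$ lifts to a root of $P$.

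Suppose that two embeddings $\sigma,\tau$ of $M(z)$ have the same reduction, and that $\|\sigma-\tau\|\le c$ on $M$. Since the root $\zeta$ is simple,
\[
|\tau z-\sigma z|\,\rho^{n-1}=|(\sigma P)(\tau z)|=|(\sigma P-\tau P)(\tau z)|\le c\rho^n .
\]
So $\|\sigma-\tau\|\le c$ on $M(z)$, with the same $c$.

To obtain the three assertions, start from a graded transcendence basis and apply the second step transfinitely, completing at limit stages. In (3), the process ends at a subfield over which $F_0$ is immediate and topologically generated by algebraic elements. That subfield is $F_0$ by Ostrowski's lemma.
\end{proof}

\section{The homogeneous space of an immediate extension}\label{sec-homogeneous}

In Section \ref{sec-visible} we compute the effect of one step of a presentation on $\omega(F)$. Section \ref{sec-core} constructs cores, and Section \ref{sec-lifting} lifts morphisms and homogeneous spaces. Together they prove Theorem \ref{thm-main}.

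\subsection{Visible elements}\label{sec-visible}

Let $K\subset F\subset E$ be immediate extensions.

\begin{Definition}
An element $y\in E\setminus F$ is \emph{$K$-visible over $F$}, or simply visible, if $\dist(y,W)=\dist(y,F)$ for some finite-dimensional $K$-subspace $W\subset F$.
\end{Definition}

By \eqref{eq-dist} and the spherical completeness of $L$, this holds if and only if the distance from $y$ to $F_L$ is attained. It is then attained in $W_L$. Visibility is preserved by $y\mapsto ay+b$ for $a\in K^\times$ and $b\in F$, and by perturbations smaller than $\dist(y,F)$. If $F=K$, every element of $E\setminus K$ is visible.

\begin{Lemma}\label{lem-visible}
Let $\xi\in\omega(E)$ be homogeneous of degree $r$, with nonzero invariant image in $\omega(E)/\omega(F)$. Then $\xi$ is the class of $y-g$ for some $y\in E$ and $g\in F_L$ with $\|y-g\|=\dist(y,F)=r$. In particular, if $\omega(E)\neq\omega(F)$, then $E$ contains an element visible over $F$.
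\end{Lemma}

\begin{proof}
By \eqref{eq-exact} and Lemma \ref{lem-descent}(1), the image of $\xi$ in $\omega(E/F)$ is the class of some $y\in E$ with $\dist(y,F)=r$. Let $x\in E_L$ represent $\xi$. Then $x-y$ has norm less than $r$ in $(E/F)_L$, so $\|x-y+g\|<r$ for some $g\in F_L$. The last assertion follows from Lemma \ref{lem-descent}(2), applied to $\omega(E)/\omega(F)\subset\omega(E/F)$.
\end{proof}

\begin{Proposition}\label{prop-step}
Let $y\in E\setminus F$ and $r=\dist(y,F)$.
\begin{enumerate}
\item Suppose that $y$ is visible, and let $u=y-g$ have norm $r$, with $g\in F_L$. Then $F\langle y\rangle\hot L=(F\hot L)\{r^{-1}u\}$ isometrically. Hence $\omega(F\langle y\rangle)$ is the polynomial algebra $\omega(F)[\eta]$ on the class $\eta$ of $u$. Moreover $\delta(\eta)-\eta\otimes1\in\omega(F)\otimes_kA$.
\item If $y$ is not visible, then $\omega(F\langle y\rangle)=\omega(F)$.
\end{enumerate}
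\end{Proposition}

\begin{proof}
(1) Let $b\in F$ and $\rho=|y-b|$. Tensor Proposition \ref{prop-kaplansky}(2) with $L$. For $f=\sum_{i\le d}f_i(y-b)^i$ with $f_i\in F_L$, we get
\[
\|f\|\le\max_i\|f_i\|\rho^i\le(\rho/r)^d\|f\| .
\]
We have $y-b=u+(g-b)$ with $\|g-b\|\le\rho$. So the middle term is unchanged if the $f_i$ are replaced by the coefficients of the expansion $f=\sum h_iu^i$. Letting $\rho$ tend to $r$, we find $\|f\|=\max\|h_i\|r^i$. The first two assertions follow, as $F[y]$ is dense in $F\langle y\rangle$. The image of $\eta$ in $\omega(F\langle y\rangle/F)$ is the class of $y$, which is invariant. This gives the third.

(2) Suppose that $\omega(F\langle y\rangle)\neq\omega(F)$. By Lemma \ref{lem-visible} and density, $f(y)$ is visible for some nonconstant $f\in F[T]$. Since $E/K$ is immediate, there is $a\in K^\times$ with $|f'(y)-a|<|a|$. Nonzero integers have absolute value $1$, so
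\[
|f-f(b)-a(T-b)|_b=|y-b|\cdot|f'-a|_b\qquad(b\in F).
\]
By Proposition \ref{prop-kaplansky}(2), the right side is less than $|a|r$ when $|y-b|$ is near $r$. Thus $f(y)$ differs from $f(b)+a(y-b)$ by less than the distance of the latter to $F$. So $y$ is visible.
\end{proof}

\subsection{Cores}\label{sec-core}

Call a presentation $E_i=E_{i-1}\langle y_i\rangle$ \emph{visible} if each $y_i$ is $K$-visible over $E_{i-1}$.

\begin{Proposition}\label{prop-core}
Let $F/K$ be immediate of finite type.
\begin{enumerate}
\item $X_F$ is a homogeneous space. Its dimension is the number of visible steps in any presentation of $F$.
\item $F$ is of polydisc type if and only if it has a visible presentation.
\item $F/K$ has a core. A subextension $F'$ is a core if and only if it has a visible presentation and no element of $F$ is visible over $F'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The invariants of $\omega(F)$ are $\gr F=k$, so (1) follows from Proposition \ref{prop-step}. That proposition also shows that a field with a visible presentation is of polydisc type.

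Starting from $K$, adjoin visible elements of $F$ as long as there are any. After at most $\td(F/K)$ steps we reach a subfield $F'$ with a visible presentation. By Lemma \ref{lem-visible}, $\omega(F')=\omega(F)$.

Suppose now that $F\hot L\simeq L\{r_1^{-1}T_1,\dots,r_n^{-1}T_n\}$. The norm of $F\hot L$ is multiplicative, because $\omega(F)$ is a domain. Equivalent multiplicative norms are equal, so the isomorphism is isometric. The closed subalgebra $S=F'\hot L$ has the same graded reduction. It therefore contains elements $T_i'$ with $\|T_i'-T_i\|\le cr_i$ for some $c<1$. Every $f\in F\hot L$ is then within $c\|f\|$ of the element $f(T')$ of $S$. By iteration $S=F\hot L$, and \eqref{eq-dist} gives $F'=F$. This proves (2).

Assertion (3) follows from (2), Lemma \ref{lem-visible} and Proposition \ref{prop-step}(1).
\end{proof}

In particular, the notions of polydisc type and of core make no reference to $L$.

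\subsection{Lifting}\label{sec-lifting}

\begin{Proposition}\label{prop-lifting}
Let $F$ be of polydisc type and $E$ any extension of $K$. Every morphism of $G$-algebras $\alpha:\omega(F)\to\omega(E)$ is induced by an embedding, and any two such embeddings are close.
\end{Proposition}

\begin{proof}
We use induction on a visible presentation. Write $F=F'\langle y\rangle$ and $r=\dist(y,F')$. Let $W\subset F'$ be finite-dimensional with $\dist(y,W)=r$, and put $V=W+Ky$. By Proposition \ref{prop-step}(1), $\omega(F)$ is generated by $\omega(F')$ and $\omega(V)$.

Let $\sigma:F'\to E$ induce $\alpha$ on $\omega(F')$. By Lemma \ref{lem-descent}(3), some linear map $\ell:V\to E$ of norm at most $1$ induces $\alpha$ on $\omega(V)$, and $\sigma-\ell$ has norm $c<1$ on $W$. Choose a projector $\pi:V\to W$ with $c\|\pi\|<1$, and replace $\ell$ by $\ell+(\sigma-\ell)\pi$. This does not change $\omega(\ell)$, and now $\ell=\sigma$ on $W$. Hence
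\[
|\ell(y)-\sigma(b)|\le|y-b|\qquad(b\in W).
\]
By Proposition \ref{prop-kaplansky}(1), $\sigma$ extends to $F$ with $\sigma(y)=\ell(y)$. This extension agrees with $\ell$ on $V$, so it induces $\alpha$.

Let $\tau$ be another embedding inducing $\alpha$. By induction and Lemma \ref{lem-descent}(3), there is $c'<1$ bounding the norm of $\sigma-\tau$ on both $F'$ and $V$. For $b\in W$, Lemma \ref{lem-estimate} gives $\|\sigma-\tau\|\le c'|y-b|/r$ on $F$. This is less than $1$ for suitable $b$.
\end{proof}

\begin{Proposition}\label{prop-realization}
Every homogeneous space under $G$ is isomorphic to $X_F$ for some extension $F\subset L$ of polydisc type.
\end{Proposition}

\begin{proof}
Let $B=k[\eta_1,\dots,\eta_n]$ be as in Definition \ref{def-homogeneous}, and put $B'=k[\eta_1,\dots,\eta_{n-1}]$. By induction, there are $F'\subset L$ with a visible presentation and an isomorphism $\alpha:B'\to\omega(F')\subset A$.

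Composition with the counit identifies comodule morphisms into $A$ with linear maps into $k$. So $\alpha$ extends to the comodule $B'\oplus k\eta_n$. The kernel of this extension meets $B'$ trivially, hence embeds in the trivial comodule $(B'\oplus k\eta_n)/B'$. It thus consists of invariants. These lie in $k\subset B'$, so the kernel is zero.

It follows that $\xi=\alpha(\eta_n)$ has nonzero invariant image in $\omega(L)/\omega(F')$. By Lemma \ref{lem-visible} and Proposition \ref{prop-step}(1), there is a visible $y\in L$ such that $\omega(F'\langle y\rangle)$ is the polynomial algebra $\omega(F')[\xi]$. The resulting isomorphism $B\to\omega(F'\langle y\rangle)$ is equivariant on generators, hence equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is contained in Proposition \ref{prop-core}. Close embeddings clearly induce the same morphism, so (3) is Proposition \ref{prop-lifting}. In (2), surjectivity is Proposition \ref{prop-realization}. For injectivity, lift an isomorphism $X_F\simeq X_{F'}$ and its inverse to embeddings $F'\to F$ and $F\to F'$. Both composites are close to the identity, hence bijective.
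\end{proof}

\section{Classification}\label{sec-classification}

We prove Theorem \ref{thm-tower} and state the resulting classification in Section \ref{sec-tower}. Section \ref{sec-invisible} shows that one core is not always enough, and Section \ref{sec-puiseux} proves Theorem \ref{thm-puiseux}.

\subsection{The canonical tower}\label{sec-tower}

\begin{proof}[Proof of Theorem \ref{thm-tower}]
Proposition \ref{prop-abh}(2) provides $F_0$, and $F/F_0$ is immediate of finite type. If $F_i\ne F$, every element of $F\setminus F_i$ is $F_i$-visible over $F_i$. So a core $F_{i+1}$ of $F/F_i$ is strictly larger than $F_i$, and the process ends after at most $\td(F/F_0)$ steps.

By Proposition \ref{prop-abh}(3) and the argument just used for injectivity in Theorem \ref{thm-main}, any isomorphism between the graded residue fields of two extensions of Abhyankar type lifts to an isomorphism of fields. Thus $F_0$ is determined by $\gr F$. Theorem \ref{thm-main} over $F_i$ gives the corresponding assertion for $F_{i+1}$.

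Let $(F_i')$ be a second tower. The identity of $\gr F$ lifts to an isomorphism $\tau:F_0\to F_0'$. As an embedding into $F$, it is close to the inclusion. By Proposition \ref{prop-rigidity} it extends to an automorphism of $F$, so we may assume that $F_0=F_0'$.

Suppose that $F_j=F'_j$ for $j\le i$. The two cores $F_{i+1}$ and $F'_{i+1}$ have the same homogeneous space over $F_i$ as $F$. By Theorem \ref{thm-main}, its identity lifts to an $F_i$-isomorphism $F_{i+1}\to F'_{i+1}$ which is close to the inclusion in $F$. This again extends to an automorphism of $F$, and we conclude by induction.
\end{proof}

For a graded field extension $\ell/k$ of finite transcendence degree, let $K_\ell$ be the corresponding extension of Abhyankar type. For a homogeneous space $X$, let $K_X$ be the corresponding extension of polydisc type. All extensions in the next statement are of finite type.

\begin{Corollary}\label{cor-classification}
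\begin{enumerate}
\item The isomorphism classes of extensions $F/K$ with $\gr F\simeq\ell$ correspond bijectively to the orbits of $\Aut(\ell/k)$ on the isomorphism classes of immediate extensions of $K_\ell$.
\item The isomorphism classes of immediate extensions $F/K$ with $X_F\simeq X$ correspond bijectively to the orbits of $\Aut_G(X)$ on the isomorphism classes of those immediate extensions of $K_X$ which contain no element $K$-visible over $K_X$. This last condition depends only on the homogeneous space of the extension over $K_X$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We prove (2); the proof of (1) is the same. By Proposition \ref{prop-core}(3), the extensions of $K_X$ in question are those having $K_X$ as a core over $K$. Every $F$ with $X_F\simeq X$ arises in this way. Cores are conjugate, so two such extensions are $K$-isomorphic if and only if they differ by a $K$-automorphism of $K_X$. By Proposition \ref{prop-rigidity}, automorphisms close to the identity act trivially on isomorphism classes. By Theorem \ref{thm-main}, the quotient of $\Aut(K_X/K)$ by these is $\Aut_G(X)$.

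Finally, $F$ contains a visible element if and only if some $K_X\langle y\rangle$ with $y$ visible embeds in $F$ over $K_X$. A simple immediate extension of $K_X$ is of polydisc type over $K_X$. By Theorem \ref{thm-main}(3), the existence of such an embedding depends only on the homogeneous space of $F/K_X$.
\end{proof}

If $F\neq K$ is immediate, then $\dim X_F\geq1$ and $\td(F/K_{X_F})=\td(F/K)-\dim X_F$. So the recursion terminates.

\subsection{An extension which is not of polydisc type}\label{sec-invisible}

\begin{Proposition}\label{prop-invisible}
If $K\ne L$, there is an immediate extension $F$ with $\td(F/K)=2$ and $\dim X_F=1$.
\end{Proposition}

\begin{proof}
Take $x\in L\setminus K$, and put $r=\dist(x,K)$ and $E=K\langle x\rangle$. By Proposition \ref{prop-step}, $E\hot L=L\{r^{-1}u\}$, where $u=x-g$ for some $g\in K\otimes L=L$.

The value group is dense, since $K$ is not spherically complete. Choose $c_n\in K$ such that $\gamma_n=|c_n|r^n$ decreases strictly to $1$. Choose $a_n\in K$ so near $x$ that $f_n=c_n(x-a_n)^n$ satisfies $|f_n|<\gamma_{n-1}$. Put $s_n=f_1+\dots+f_n$. As $L$ is spherically complete, there is $y\in L$ with $|y-s_n|\le|f_{n+1}|<\gamma_n$ for all $n$. In particular $\dist(y,E)\le1$.

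Suppose that $h\in E_L$ satisfies $\|y-h\|\le1$. Then $\|h-s_n\|<\gamma_n$. But $s_n$ is a polynomial of degree $n$ in $u$ with leading coefficient $c_n$. So the term of degree $n$ of $h\in L\{r^{-1}u\}$ has norm $\gamma_n>1$ for every $n$, which contradicts convergence. Thus $\dist(y,E)=1$, and the distance from $y$ to $E_L$ is not attained. By Proposition \ref{prop-step}(2), we may take $F=E\langle y\rangle$.
\end{proof}

\subsection{Puiseux series}\label{sec-puiseux}

\begin{proof}[Proof of Theorem \ref{thm-puiseux}]
We take for $L$ the Hahn field $\kappa((t^{\mathbb Q}))$. Embed $U$ in the unitriangular matrices of size $d$. Choose a sequence $N_1,N_2,\dots$ in the Lie algebra of $U$ in which each vector of some basis occurs infinitely often. For $j\ge1$, put
\[
u_j=\exp(t^{-1/j}N_j)\,\exp(t^{-1/(j+1)}N_{j+1})\cdots .
\]
Only products of fewer than $d$ of the $N_n$ are nonzero, and the set $\{-1/n\}$ is well ordered. By Neumann's lemma \cite{Neu}, the expansion of $u_j$ is a matrix of Hahn series. Each coefficient of a given polynomial in its entries involves only finitely many factors. So $u_j$ satisfies the equations of $U$.

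We have $u_1\in U(K)u_j$. The element
\[
c=(u_1\otimes1)^{-1}(1\otimes u_1)\in U(L\otimes L)
\]
is therefore unchanged when $u_1$ is replaced by $u_j$. The entries of $u_j^{\pm1}$ have absolute value at most $|t|^{-d^2/j}$. Letting $j$ grow, we see that the entries of $c$ have norm at most $1$. In $U(L\otimes L\otimes L)$ we have $c_{13}=c_{12}c_{23}$. So the reduction of $c$ defines a morphism of Hopf algebras
\[
\phi:\kappa[U]\otimes_\kappa k\to A .
\]

We claim that $\phi$ is injective. Otherwise its kernel defines a proper closed subgroup of $U$, which is killed by some nonzero homomorphism $\chi:U\to\mathbb G_a$. The series $x=\chi(u_1)=\sum d\chi(N_n)\,t^{-1/n}$ has infinitely many nonzero terms. An element of $K$ has only finitely many terms of negative exponent, so $\dist(x,K)=1$. By \eqref{eq-dist}, the element $\chi(c)=1\otimes x-x\otimes1$ has norm at least $1$. Hence $\phi(\chi)\ne0$, a contradiction.

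By the claim and Remark \ref{rem-homogeneous}, $\kappa[U/H]\otimes_\kappa k$ defines a homogeneous space under $G$. The $G$-morphisms between such spaces are the $U$-morphisms over $\kappa$. Let $F_H$ be the corresponding extension of polydisc type. All the assertions now follow from Theorem \ref{thm-main}.
\end{proof}

\begin{Remark}
Suppose that $F\hot L=L\{r_1^{-1}(y_1-a_1),\dots,r_n^{-1}(y_n-a_n)\}$ with $y_i\in F$ and $a_i\in L$. The class of $y_i-a_i$ is invariant modulo $k$, so $G$ acts on $X_F$ by translations. Now take for $U$ the Heisenberg group and for $H$ a non-central subgroup of dimension one. Then $U$ acts faithfully on $U/H$ and is not commutative. So $F_H\hot L$ is the algebra of a bidisc, but it has no coordinates of the above form.
\end{Remark}

\end{document}
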